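\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=2.6cm]{geometry}

\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\title{Limbs of trees and the chromatic symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every tree of diameter at most $6$ is determined by its chromatic symmetric function. We also prove that almost all trees, labeled or unlabeled, are determined by their chromatic symmetric functions. Both results come from comparing the limbs of two trees with the same chromatic symmetric function, where a limb is a rooted subtree cut off by a single edge.
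\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G$, defined by Stanley \cite{stanley}, is
\[X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},\]
where $\kappa$ ranges over the proper colorings of $G$ by positive integers. All trees of a given order share one chromatic polynomial, but no two non-isomorphic trees are known to share a chromatic symmetric function. Whether such a pair exists is \emph{Stanley's tree isomorphism problem}.

There is no such pair with at most $29$ vertices \cite{HJ}. The function $X_T$ also distinguishes spiders \cite{MMW}, caterpillars \cite{AZ,LS} and trees with exactly two vertices of degree at least three \cite{WYZ}. Aliste-Prieto, de Mier, Orellana and Zamora \cite{AMOZ} used marked graphs to reconstruct the \emph{proper} trees of diameter at most $5$, that is, those in which every internal vertex has a leaf neighbor. Gonzalez, Orellana and Tomba \cite{GOT} extended this to all trees of diameter at most $5$. Zeng \cite{Zeng} treated a class of proper trees that contains infinitely many trees of diameter $6$, and left the general case of diameter $6$ open; see also Awan \cite{Awan}. Orellana and Tomba \cite{OT} showed that the whole problem is equivalent to its restriction to proper trees.

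In this paper we prove two results. The first is that \emph{every tree of diameter at most $6$ is determined by its chromatic symmetric function} (Theorem~\ref{thm:six}). The second has no hypothesis on the diameter: \emph{the proportion of trees of order $n$ that are determined by their chromatic symmetric function tends to $1$}, for labeled and for unlabeled trees (Theorem~\ref{thm:almostall}). By contrast, each infinite class listed above forbids some limb, so it contains a vanishing proportion of all trees by a theorem of Schwenk \cite{Schwenk}. Almost no tree is determined by its spectrum \cite{Schwenk}, or by the power sum coefficients of $X_T$ that come from a bounded number of edges \cite{Awan}. We do not settle Stanley's problem itself.

Our main tool is the rooted $U$-polynomial of Aliste-Prieto, de Mier and Zamora \cite{AMZ}. It determines a rooted tree by a factorization argument that goes back to Gordon and McMahon \cite{GM} and Chaudhary and Gordon \cite{CG}. Counting the subtrees that hang away from the centroid is an idea of Loebl and Sereni \cite{LS}. Recovering the relative position of two edges from partitions into three parts is close to the work of Orellana and Scott \cite{OS}, where the partitions come labeled by their edges, and of Billera, Thomas and van Willigenburg \cite{BTW} on compositions. Derivatives with respect to power sums were used in \cite{stanley,WYZ,Awan}.

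Section~\ref{sec:prelim} fixes notation and collects known results. Section~\ref{sec:limbs} compares the limbs of two arbitrary trees with the same chromatic symmetric function. We apply this comparison to trees of diameter at most $6$ in Section~\ref{sec:six} and to random trees in Section~\ref{sec:random}.

\section{Preliminaries: Trees and their polynomials}\label{sec:prelim}

\subsection{Rooted trees and limbs}
We write $|T|$ for the order of a tree $T$. If $R$ is a rooted tree, the \defn{fringe subtree} $R_v$ consists of the vertex $v$ and its descendants, and is rooted at $v$. It is \defn{proper} if $v$ is not the root of $R$, and it is a \defn{branch} if $v$ is a child of the root. The branches of an unrooted tree \defn{at} a vertex are those obtained by rooting it there. A \defn{star} is a rooted tree of height one, and a rooted tree is \defn{short} if its height is at most two. The branches of a short tree are stars or single vertices. Thus a short tree is determined by its order together with the number of its proper fringe subtrees of each order $j\ge2$.

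Let $T$ be a tree of order $n\ge 2$. Deleting an edge leaves two components, which we root at the endpoints of that edge and call \defn{limbs} of $T$. If $A$ is one of them, the other is denoted $\bar A$. Two limbs whose orders add up to at most $n$ are nested or disjoint. Let $N_a$ be the number of limbs of order $a$, and set
\[m=\max\{a\le n/2\mid N_a>0\}.\]
No limb has order strictly between $m$ and $n-m$.

If $M$ is a limb of order $m$, the root of $\bar M$ is a \defn{centroid} of $T$. The branches at this vertex other than $M$ have order less than $n-m$, so all its branches have order at most $m$. When $T$ is rooted there, its proper fringe subtrees are the limbs of order less than $n/2$, together with $M$ if $m=n/2$. If $m<n/2$ the centroid is unique.

\subsection{The chromatic symmetric function and the $U$-polynomial}
The \defn{$U$-polynomial} \cite{NW} of a tree $T$ is
\[U_T=\sum_{S\subseteq E(T)}\ \prod_{C}z_{|C|}\in\QQ[z_1,z_2,\ldots],\]
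where $C$ ranges over the components of the spanning subgraph with edge set $S$. By \cite[Theorem 2.5]{stanley} we have $X_T=(-1)^{|T|}U_T(z_i=-p_i)$, where the $p_i$ are the power sums. Hence $X_T$ and $U_T$ determine each other. We write $\partial_i=\partial/\partial z_i$. Since $N_a=\partial_a\partial_{n-a}U_T$, the polynomial $U_T$ determines $n$, $m$ and all the numbers $N_a$.

We say that $T$ is \defn{determined} by $X_T$ if every simple graph $G$ with $X_G=X_T$ is isomorphic to $T$. Such a graph has the chromatic polynomial of a tree, so it is a tree. The next theorem is needed only in Section~\ref{sec:six}.

\begin{theorem}\label{thm:known}
The chromatic symmetric function of a tree determines
\begin{enumerate}[(a)]
\item the number of paths of each length, and so the diameter \cite{MMW};
\item for all $d$ and $l$, the number of vertices of degree $d$ adjacent to exactly $l$ leaves \cite{LT}.
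\end{enumerate}
\end{theorem}

\subsection{Polynomials of rooted trees}
Give $z_i$ \defn{weight} $i$. For a power series $f$ in the $z_i$, let $[f]_d$ be its part of weight $d$. We write $f\equiv_h g$ if $[f]_d=[g]_d$ for all $d<h$.

For a rooted tree $R$, define $F_R$ by the same sum as $U_R$, but omitting the factor of the component that contains the root. Set $P_R=F_R+U_R$. Both $F_R$ and $P_R$ have constant term $1$, so they are invertible power series. All terms of $F_R$ have weight less than $|R|$, and $P_R\equiv_{|R|}F_R$. From the definitions,
\begin{equation}\label{eq:UF}
U_R=\sum_{d=0}^{|R|-1}[F_R]_d\,z_{|R|-d}
\end{equation}
and
\begin{equation}\label{eq:product}
F_R=\prod_{B\text{ branch}}P_B=\prod_{B\text{ proper fringe subtree}}\frac{P_B}{F_B}.
\end{equation}
The first product records whether each edge at the root is kept or deleted, and the second telescopes to the first. We also use the homogeneous versions
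\[\hat F_R(t)=\sum_d[F_R]_d\,t^{|R|-d},\qquad \hat P_R(t)=\hat F_R(t)+U_R,\]
which satisfy $\hat F_R=t\prod_{B\text{ branch}}\hat P_B$.

\begin{example}
The path on three vertices has $F_R=(1+z_1)^2$ when rooted at its middle vertex, and $F_R=1+z_1+z_1^2+z_2$ when rooted at an end. In both cases \eqref{eq:UF} gives $U_R=z_3+2z_2z_1+z_1^3$.
\end{example}

Let $\pi_R(t,y)$ be obtained from $\hat P_R(t)$ by setting $z_i=y$ for all $i$. The following lemma is essentially in \cite{GM,CG,AMZ}.

\begin{lemma}\label{lem:rooted}
A multiset $\{R_1,\ldots,R_l\}$ of rooted trees is determined up to isomorphism by $\prod_i\pi_{R_i}$, and also by $\prod_iP_{R_i}$. In particular, $F_R$ determines the rooted tree $R$.
\end{lemma}
\begin{proof}
As a polynomial in $t$, $\pi_R$ is monic, is congruent to $t^{|R|}$ modulo $y$, and has constant term $y(1+y)^{|R|-1}$. It is irreducible by Eisenstein's criterion. Since $\pi_R(t,y)-\pi_R(0,y)=t\prod_{B\text{ branch}}\pi_B$, unique factorization and induction show that $\pi_R$ determines $R$. Unique factorization then gives the first claim. The largest weight in $\prod_iP_{R_i}$ is $\sum_i|R_i|$, so this product determines $\prod_i\hat P_{R_i}$ and hence $\prod_i\pi_{R_i}$. The last claim follows from \eqref{eq:product}.
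\end{proof}

\section{On the limbs of trees with the same $U$-polynomial}\label{sec:limbs}

Throughout this section $T$ and $T'$ are trees of order $n\geq2$ with $U_T=U_{T'}$. We say that they \defn{agree at order $s$} if their multisets of limbs of order $s$ are the same up to rooted isomorphism.

\begin{lemma}\label{lem:half}
If $T$ and $T'$ are rooted so that all their branches have order at most $k$, then $F_T\equiv_{n-k}F_{T'}$.
\end{lemma}
\begin{proof}
The polynomial $F_T$ involves only $z_1,\ldots,z_k$. By \eqref{eq:UF}, $[F_T]_d=\partial_{n-d}U_T$ whenever $d<n-k$. The same holds for $T'$.
\end{proof}

\begin{coro}\label{cor:common}
If $T$ and $T'$ have isomorphic limbs of some order $k\ge m$, then $T\cong T'$.
\end{coro}
\begin{proof}
Let $A$ and $A'$ be these limbs, and root the trees at the roots of $\bar A$ and $\bar A'$. The other branches have order less than $n-m$, hence at most $m$. Lemma~\ref{lem:half} gives $P_AF_{\bar A}\equiv_{n-k}P_AF_{\bar A'}$, so $F_{\bar A}\equiv_{n-k}F_{\bar A'}$. These two polynomials have no terms of weight $n-k$ or more, so they are equal. By Lemma~\ref{lem:rooted}, $\bar A\cong\bar A'$.
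\end{proof}

The next result lets us compare limbs in decreasing order of size.

\begin{prop}\label{prop:descend}
Let $2s\le n-m$, and suppose that $T$ and $T'$ agree at every order $r$ with $s<r<2s$. If $N_s=1$, or if all limbs of order $s$ in both trees are short, then $T$ and $T'$ agree at order $s$.
\end{prop}
\begin{proof}
Root both trees at a centroid. Every limb of order less than $2s$ is a proper fringe subtree, and $F_T\equiv_{2s}F_{T'}$ by Lemma~\ref{lem:half}. In the second product of \eqref{eq:product}, the factors with $|B|\ge2s$ are congruent to $1$, and those with $s<|B|<2s$ are common to both trees. Therefore
\[\prod_{|B|\le s}\frac{P_B}{F_B}\equiv_{2s}\prod_{|B'|\le s}\frac{P_{B'}}{F_{B'}},\]
where $B$ and $B'$ range over limbs of $T$ and $T'$. Here $z_s$ occurs only in the numerators of limbs of order $s$, and for these $\partial_sP_B=1$. Taking logarithmic derivatives and using $P_B\equiv_sF_B$, we get
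\begin{equation}\label{eq:reciprocal}
\sum_{|B|=s}\frac1{F_B}\equiv_s\sum_{|B'|=s}\frac1{F_{B'}}.
\end{equation}
If $N_s=1$, this gives $F_B=F_{B'}$, and Lemma~\ref{lem:rooted} applies.

Now suppose that the limbs are short, and set $z_1=0$. If $B$ has $a_j$ star branches of order $j$, then $F_B$ becomes $\prod_{j\ge2}(1+z_j)^{a_j}$. The vector $\mathbf a=(a_j)_{j\ge2}$ determines $B$. It lies in the set $\Lambda$ of non-negative integer vectors $\mu$ with $\sum_jj\mu_j<s$. Let $c_{\mathbf a}$ be the multiplicity of the corresponding limb in $T$ minus its multiplicity in $T'$. Comparing coefficients in \eqref{eq:reciprocal} gives
\[\sum_{\mathbf a}c_{\mathbf a}\prod_j\binom{-a_j}{\mu_j}=0\qquad\text{for all }\mu\in\Lambda.\]
The polynomial $\binom xl$ is a linear combination of the $\binom{-x}{i}$ with $i\le l$, and $\Lambda$ is closed under decreasing coordinates. Hence $\sum_{\mathbf a}c_{\mathbf a}\prod_j\binom{a_j}{\mu_j}=0$ for all $\mu\in\Lambda$. If $\mu$ were coordinatewise maximal with $c_\mu\ne0$, this equation would read $c_\mu=0$. So all $c_{\mathbf a}$ vanish.
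\end{proof}

We turn to pairs of limbs. For positive integers $a<b<n/2$, let $\delta(a,b)$ be the number of pairs of limbs $A\subset B$ of orders $a,b$ in $T$, minus the same number in $T'$. For $a+b<n$, define $\Delta(a,b)$ in the same way using ordered pairs of disjoint limbs. Then $\Delta$ is symmetric, and
\begin{equation}\label{eq:dictionary}
\Delta(a,b)=-\delta(a,b),\qquad\Delta(a,n-b)=\delta(a,b),\qquad\Delta(a,a)=\Delta(a,n/2)=0
\end{equation}
whenever $a<n/2$ and the terms are defined. Indeed, two limbs of orders $a<b<n/2$ are nested or disjoint, and $A\subset B$ exactly when $A$ is disjoint from $\bar B$. Distinct limbs of order $a$ are disjoint. Finally, if there are limbs of order $n/2$, each limb of order $a$ is disjoint from exactly one of the two.

\begin{lemma}\label{lem:three}
Let $a,b,c$ be positive integers with $a+b+c=n$.
\begin{enumerate}[(a)]
\item We have $\Delta(a,b)+\Delta(a,c)+\Delta(b,c)=0$.
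\item Suppose that $c<a<n/2$ and $\delta(c,a)\ne0$, and that $\delta(\,\cdot\,,r)=0$ for all $a<r<n/2$. Then $b<a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\partial_a\partial_b\partial_cU_T$ counts the ordered partitions of $V(T)$ into connected sets of orders $a,b,c$. In such a partition exactly one set is adjacent to both others, and those two are disjoint limbs. Conversely, two disjoint limbs that do not cover $T$ give such a partition. This proves (a).

For (b), note that $\Delta(a,c)\neq0$. If $b=a$, then (a) gives $2\Delta(a,c)=0$. If $b>a$, then $\min(b,n-b)>a$, so $\Delta(a,b)=\Delta(c,b)=0$ by \eqref{eq:dictionary}, and (a) gives $\Delta(a,c)=0$. Both cases are impossible.
\end{proof}

The last result of this section says that branches cannot be redistributed between two nearby vertices without changing the $U$-polynomial. The substitution in its proof is, up to a change of variables, the one that produces the generalized degree polynomial in \cite{LT}.

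\begin{prop}\label{prop:exchange}
Let $A,B,A',B'$ be rooted trees with $F_AF_B=F_{A'}F_{B'}$. Suppose that $T$ is obtained by joining the roots of $A$ and $B$ by an edge, or by joining each of them to the root of a rooted tree $C$. Suppose that $T'$ is obtained in the same way from $A'$ and $B'$, with the same $C$. Then $T\cong T'$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:rooted}, the branches of $A$ and $B$ together are those of $A'$ and $B'$ together. Thus there are products $a,b,c,d$ of polynomials $\hat P_R$ such that
\[\hat F_A=tab,\qquad\hat F_B=tcd,\qquad\hat F_{A'}=tad,\qquad\hat F_{B'}=tcb.\]
Substitute $z_l=y_1t_1^l+y_2t_2^l$ for all $l$. By \eqref{eq:UF}, every rooted tree $R$ then satisfies $U_R=y_1\hat F_R(t_1)+y_2\hat F_R(t_2)$. Apply this to $T$, with $\hat F_T=\hat F_A\hat P_B$ or $\hat F_T=\hat F_C\hat P_A\hat P_B$, and then to $A$ and $B$. Apart from terms that depend on $A$ and $B$ only through $\hat F_A\hat F_B$, we find that $U_T$ equals
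\[y_1y_2\,h\cdot\bigl(\hat F_A(t_1)\hat F_B(t_2)+\hat F_A(t_2)\hat F_B(t_1)\bigr),\]
where $h=1$ in the first case and $h=\hat F_C(t_1)+\hat F_C(t_2)+U_C$ in the second. The polynomial $h$ has positive coefficients. Subtracting the expression for $T'$ gives
\[0=y_1y_2t_1t_2\,h\cdot\bigl(a(t_1)c(t_2)-a(t_2)c(t_1)\bigr)\bigl(b(t_1)d(t_2)-b(t_2)d(t_1)\bigr).\]

Suppose that the first bracket vanishes, and set $y_1=0$ and $t_2=1$. Then $a(t_1)$ and $c(t_1)$ become products of polynomials $\pi_R(t_1,y_2)$, while $a(t_2)$ and $c(t_2)$ become non-zero polynomials in $y_2$. As $a(t_1)$ and $c(t_1)$ are monic in $t_1$, they are equal. By Lemma~\ref{lem:rooted}, $a$ and $c$ come from the same branches, so $A\cong B'$ and $B\cong A'$. If the second bracket vanishes, the same argument gives $A\cong A'$ and $B\cong B'$.
\end{proof}

\section{Reconstruction of trees of diameter at most six}\label{sec:six}

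In this section we argue by contradiction. Let $T$ and $T'$ be non-isomorphic trees with $U_T=U_{T'}$, where $T$ has diameter at most $6$. By Theorem~\ref{thm:known}(a), so does $T'$. Root $T$ at a vertex $o$ within distance $3$ of every vertex, so that all branches at $o$ are short, and root $T'$ likewise. Call an edge a \defn{top edge} if its limbs have orders $m$ and $n-m$. The two trees have the same number of top edges.

\begin{lemma}\label{lem:shape}
The following hold for $T$, and likewise for $T'$.
\begin{enumerate}[(a)]
\item Every top edge is incident to $o$. We call the branches it cuts off \defn{large}.
\item Every limb of order less than $m$ is short, and if it has height two it is a branch at $o$.
\item For each $s<m$, the trees $T$ and $T'$ have equally many limbs of order $s$ and height two.
\end{enumerate}
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:common}, the trees have no common limb of order at least $m$. In particular $m\ge2$. The star limbs of order $j$ then correspond to the vertices of degree $j$ adjacent to exactly $j-1$ leaves. By Theorem~\ref{thm:known}(b), the trees have the same star limbs, so none of these has order at least $m$. The fringe subtree below a top edge has order at least $m$, so it has height two. This gives (a).

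If a limb of order less than $m$ contained $o$, its complement would lie in a branch of order greater than $n-m$. That branch would not be large, so it would be disjoint from a large branch, which has order at least $m$. This is impossible, and (b) follows. Part (c) holds because the trees have the same numbers $N_s$ and the same star limbs.
\end{proof}

\begin{lemma}\label{lem:nested}
We have $\delta(j,k)=0$ for all $j<k<n/2$.
\end{lemma}
\begin{proof}
Suppose not, and let $k\le m$ be maximal with $\delta(\,\cdot\,,k)\ne0$. Put $\theta_j=\delta(j,k)$ for $1\le j<k$, and $\theta_j=0$ for all other integers $j$. Each limb of order $k$ contains exactly $k-1$ smaller limbs, so
\begin{equation}\label{eq:sumrule}
\sum_j\theta_j=0.
\end{equation}

Let $\Gamma$ be the graph on $\ZZ$, with loops allowed, in which $j$ and $j'$ are adjacent if $j+j'\in\{k,n-k\}$. Call an edge $\{j,s\}$ \defn{bad} if $1\le j<s<k$ and $\delta(j,s)\ne0$, and call $s$ its \defn{head}. We claim that
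\begin{equation}\label{eq:alternate}
\theta_j+\theta_{j'}=0\quad\text{for every edge $\{j,j'\}$ that is not bad.}
\end{equation}
If both ends lie in $[1,k-1]$, apply Lemma~\ref{lem:three}(a) to the triple $(j,j',n-j-j')$. By \eqref{eq:dictionary} it gives $\theta_j+\theta_{j'}=\pm\Delta(j,j')=0$. If only $j$ lies in $[1,k-1]$, then $j+j'=n-k$ and $j'\ge k$, so $\theta_j=0$ by Lemma~\ref{lem:three}(b). If neither end lies in $[1,k-1]$, there is nothing to prove.

Every head $s$ satisfies $k/2<s<m$. Moreover $T$ has a limb of order $s$ and height two: otherwise, by Lemma~\ref{lem:shape}, all limbs of order $s$ in both trees would be stars, and $\delta(\,\cdot\,,s)$ would vanish. Such a limb is a branch at $o$ that is not large. Hence two heads $s_1<s_2$ satisfy
\begin{equation}\label{eq:heads}
s_1+s_2<n-m\le n-k.
\end{equation}

Put $g=n-2k>0$. The component of $j$ in $\Gamma$ is $(j+g\ZZ)\cup(k-j+g\ZZ)$. It is either a two-way infinite path, or a one-way infinite path with a loop at its end. By \eqref{eq:heads} and $2s_1>k$,
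\[0<s_2-s_1<s_1+s_2-k<g,\]
so each component contains at most one head.

Now delete the bad edges. By \eqref{eq:alternate}, $|\theta|$ is constant on each remaining component. It is zero on the infinite ones because $\theta$ has finite support, and it is zero on those with a loop. Any other component is a single vertex $s$ that is the head of both of its edges, so $s>(n-k)/2$. By \eqref{eq:heads} there is at most one such vertex. Then \eqref{eq:sumrule} forces $\theta=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:six}
Every tree of diameter at most $6$ is determined by its chromatic symmetric function.
\end{theorem}
\begin{proof}
We show that the pair $T,T'$ above cannot exist. By Corollary~\ref{cor:common}, the two trees do not agree at order $m$.

Suppose first that $3m\le n$. Then no limb has order strictly between $m$ and $2m$. If $N_m\ge2$, each tree has at least two large branches, so these have order $m$ and all limbs of order $m$ are short. Whether $N_m=1$ or $N_m\geq2$, Proposition~\ref{prop:descend} shows that the trees agree at order $m$. Hence $3m>n$, and there are one or two top edges.

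Let $C$ and $C'$ be the rooted trees left after removing the large branches from $T$ and $T'$. If both have more than $m$ vertices, then each tree has a single large branch, of order $m<n/2$. These branches are short and $\delta(\,\cdot\,,m)=0$, so they are isomorphic, which is excluded. By symmetry we may assume that $|C|\le m$.

We claim that the trees agree at every order $s<m$. If $s>m/2$, then by Lemma~\ref{lem:shape} either neither tree has a limb of order $s$ and height two, or each has exactly one. Stars have no proper fringe subtrees of order $j\ge2$, so in the second case $\delta(\,\cdot\,,s)=0$ shows that these two limbs are isomorphic. For $s\le m/2$ the claim follows from Proposition~\ref{prop:descend} by downward induction. Consequently the product
\[\Pi=\prod_{|B|<m}\frac{P_B}{F_B},\]
taken over limbs, is the same for both trees.

If there is one top edge, with limbs $M$ and $\bar M$, then the limbs of order less than $m$ are the proper fringe subtrees of $M$ and $\bar M$. Thus $\Pi=F_MF_{\bar M}$ by \eqref{eq:product}, and likewise for $T'$. Proposition~\ref{prop:exchange} gives $T\cong T'$.

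If there are two top edges, then the large branches $M_1,M_2$ of $T$ and $M_1',M_2'$ of $T'$ have order $m<n/2$, and
\[F_{M_1}F_{M_2}F_C=\Pi=F_{M_1'}F_{M_2'}F_{C'}.\]
Since $\delta(j,m)=0$ for $j\ge2$, the trees $M_1,M_2$ together have the same star branches as $M_1',M_2'$. By counting vertices, they also have the same number of one-vertex branches. So $F_{M_1}F_{M_2}=F_{M_1'}F_{M_2'}$, and then $C\cong C'$ by Lemma~\ref{lem:rooted}. Again Proposition~\ref{prop:exchange} gives $T\cong T'$. Both cases contradict the choice of $T$ and $T'$.
\end{proof}

\begin{remark}
The analogue of Theorem~\ref{thm:six} for weighted trees is false, since the paths with weights $(2,1,2,3,1)$ and $(2,3,1,2,1)$ have the same $W$-polynomial \cite{LS,AMOZ}. Lemma~\ref{lem:rooted} and Equation~\eqref{eq:sumrule} are two places where we use that all weights equal $1$.
\end{remark}

\section{Reconstruction of almost all trees}\label{sec:random}

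We first give a condition on the orders of the limbs of $T$ which guarantees that $T$ is determined by $X_T$. Then we show that a random tree satisfies it.

\subsection{A sufficient condition}

\begin{definition}
Let $T$ be a tree with $m<n/2$, rooted at its centroid, and let $1\le k\le m$. The \defn{$k$-skeleton} of $T$ is the subtree $H$ formed by the vertices $v$ with $|T_v|\ge k$. For $v\in H$, the \defn{$k$-block} $K_v$ is the rooted tree formed by $v$ and the branches of $T_v$ of order less than $k$.
\end{definition}

The blocks partition $V(T)$. The limbs with order in $[k,n-k]$ are those cut off by the edges of $H$, so they are unions of blocks.

\begin{theorem}\label{thm:criterion}
Let $T$ be a tree of order $n$ and let $1\le k\le m<n/2$. Suppose that
\begin{enumerate}[(i)]
\item every $k$-block has at most $n-2m$ vertices;
\item $N_a\le1$ for all $k\le a\le m$;
\item if $a$ is the order of one of the two largest branches at the centroid, then there are no $b,c\le m$ with $N_b,N_c>0$ and $a+b+c=n$.
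\end{enumerate}
Then $T$ is determined by its chromatic symmetric function.
\end{theorem}
\begin{proof}
Let $U_{T'}=U_T$, and root both trees at their centroids. The block of a vertex with no children in $H$ has order at least $k$, so $k\le n-2m$ by (i).

We first show that $\delta=0$. Otherwise choose $c<a$ with $\delta(c,a)\ne0$ and $a$ maximal, and put $b=n-a-c$. Clearly $N_a,N_c>0$. Lemma~\ref{lem:three} gives $b<a$ and $N_b>0$. Thus $a>n/3$ and $c>n-2a\ge k$. Denote by $A_r$ the unique limb of order $r$, in either tree, when $k\le r\le m$ and $N_r>0$. A branch of order greater than $n/3$ is one of the two largest, so by (iii) the limb $A_a$ is not a branch of $T$. Hence $A_a\subset A_r$ in $T$ for some $a<r\le m$, and this also holds in $T'$ because $\delta(a,r)=0$. In one of the trees $A_c\subset A_a\subset A_r$. Since $\delta(c,r)=0$, in the other tree $A_c$ and $A_a$ are disjoint subsets of $A_r$. Then $a+c<n/2$, which contradicts $b<a$.

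So the limbs $A_r$ are nested in the same way in both trees. We may therefore identify the two $k$-skeletons with one rooted tree $H$, in such a way that corresponding blocks $K_v$ and $K_v'$ have equal orders. By Lemma~\ref{lem:rooted}, it remains to show that $F_{K_v}=F_{K'_v}$ for all $v\in H$.

Suppose not. Let $d$ be the least weight in which one of these equalities fails, and put $e_v=[F_{K_v}-F_{K'_v}]_d$. By (i), $1\le d<n-2m$. Let $W$ be a connected union of blocks of $T$, rooted at a vertex of $H$, and let $W'$ be its counterpart in $T'$. If $|W|\le d$, then corresponding blocks of $W$ and $W'$ are isomorphic, so $U_W=U_{W'}$. Thus $U_W\equiv_{d+1}U_{W'}$ whatever the order of $W$. Induction on the number of blocks, using \eqref{eq:product}, now gives
\begin{equation}\label{eq:additive}
F_W-F_{W'}\equiv_{d+1}\sum_{v\in W\cap H}e_v.
\end{equation}
For $W=T$, Lemma~\ref{lem:half} shows that $\sum_{v\in H}e_v=0$. For $k\le a\le n-k$, let $\theta(a)=\sum_{v\in A\cap H}e_v$ if $T$ has a limb $A$ of order $a$, which is then unique, and let $\theta(a)=0$ otherwise. Then $\theta(n-a)=-\theta(a)$.

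The derivative $\partial_i\partial_jU_T$ enumerates spanning subgraphs with two distinct marked components of orders $i$ and $j$. The first and last edges of the path between these components cut off disjoint limbs $A$ and $B$, whose roots lie in the marked components. Therefore
\begin{equation}\label{eq:twopoint}
\partial_i\partial_jU_T=\sum_{(A,B)}[F_A]_{|A|-i}\,[F_B]_{|B|-j}\,U_{T-A-B},
\end{equation}
where the sum is over ordered pairs of disjoint limbs and $U_\emptyset=1$.

Take $k\le i\le m$ and $j=n-d-i$, so that $j>m$. In each non-zero term of \eqref{eq:twopoint}, $A$ and $B$ have orders in $[k,n-k]$, and the weights of the three factors add up to $d$. The third factor is the same for $T$ and $T'$, as $T-A-B$ is a union of blocks of order at most $d$. By \eqref{eq:additive}, a term can differ between the two trees only if one of its first two factors has weight $d$. In that case $B=\bar A$ and $|A|\in\{i,i+d\}$. Comparing \eqref{eq:twopoint} for $T$ and $T'$ gives $\theta(i+d)+\theta(n-i)=0$, that is,
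\[\theta(i)=\theta(i+d)\qquad\text{for all }k\le i\le m.\]
But $\theta$ vanishes on $(m,m+d]$, because $m+d<n-m$. Hence $\theta=0$ on $[k,m]$. So the $e_v$ sum to zero over every fringe subtree of $H$, and all of them vanish. This contradicts the choice of $d$.
\end{proof}

\subsection{On random trees}
We treat the two models together. In the unlabeled model, $r_j$ and $\tau_j$ are the numbers of isomorphism classes of rooted and unrooted trees of order $j$. In the labeled model, $r_j=j^{j-1}/j!$ and $\tau_j=j^{j-2}/j!$. In each model there are positive constants $\rho,\alpha,\beta$ such that
\begin{equation}\label{eq:otter}
q_j:=r_j\rho^j\sim\alpha j^{-3/2},\qquad\tau_j\rho^j\sim\beta j^{-5/2},\qquad\sum_{j\ge1}q_j=1.
\end{equation}
See \cite{Otter} for unlabeled trees and \cite[Chapter VII]{FS} for both models.

We use the following counting bound for a uniform random tree of order $n$. Suppose that every tree in some event can be assembled, by a fixed rule, from a fixed number of disjoint rooted trees of orders $n_1,\ldots,n_l$. Then the event has probability at most
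\begin{equation}\label{eq:count}
\frac{r_{n_1}\cdots r_{n_l}}{\tau_n}=O\Bigl(n^{5/2}\prod_in_i^{-3/2}\Bigr).
\end{equation}
If the rule needs a marked vertex in the $i$th piece, the bound is multiplied by $n_i$. If the pieces must satisfy some condition, it is multiplied by the probability of that condition for independent uniform pieces with uniform marks.

For a rooted tree $R$, let $Y(R)$ be the set of numbers $|R|-|B|$, where $B$ is a proper fringe subtree. Say that $R$ and $R'$ are \defn{$J$-separated} if $Y(R)\cap Y(R')\cap[1,J]=\emptyset$.

\begin{lemma}\label{lem:meet}
As their orders tend to infinity, the probability that two independent uniform rooted trees are $J$-separated tends to a limit $\eta_J$. Moreover $\eta_J\to0$ as $J\to\infty$.
\end{lemma}
\begin{proof}
Let $R$ have order $N>2J$, so that its fringe subtrees of order at least $N-J$ are nested. Let $j_1,\ldots,j_l$ be positive integers with sum $s\le J$. Their partial sums are the $l$ smallest elements of $Y(R)$ exactly when $R$ consists of rooted trees of orders $j_1,\ldots,j_l,N-s$ whose roots form a path starting at the root of $R$. This has probability $r_{j_1}\cdots r_{j_l}r_{N-s}/r_N$, which tends to $q_{j_1}\cdots q_{j_l}$. Hence $Y(R)\cap[1,J]$ converges in distribution to $Z\cap[1,J]$, where $Z$ is the set of positive partial sums of independent variables with law $(q_j)$.

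It remains to show that $p=\Pr(Z\cap Z'\ne\emptyset)$ equals $1$, where $Z'$ is an independent copy of $Z$. Let $u_j=\Pr(j\in Z)$ and $u_0=1$. Both processes start afresh at a common point, so $p<1$ would give $\sum_ju_j^2=\sum_{i\geq0}p^i<\infty$. Applying the Cauchy--Schwarz inequality to the tails of the series, we would get $\sum_ju_jx^j=o((1-x)^{-1/2})$ as $x\uparrow1$. But the reciprocal of this series is $\sum_jq_j(1-x^j)$, which is $O((1-x)^{1/2})$ by \eqref{eq:otter}. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:almostall}
The proportion of trees of order $n$ that are determined by their chromatic symmetric function tends to $1$ as $n\to\infty$. This holds both for labeled and for unlabeled trees.
\end{theorem}
\begin{proof}
Let $T$ be a uniform random tree of order $n$, rooted at a centroid. Let $R_1$ and $R_2$ be its two largest branches, of orders $m=n_1\ge n_2$. Let $R_3$ be the rest of $T$, rooted at the centroid, and let $n_3$ be its order. Note that $n_3\ge n-2m$. Fix $0<\eps<1/20$ and a positive integer $J$, and put $k=\lceil\eps n/8\rceil$. We check the conditions of Theorem~\ref{thm:criterion}. All terms $o(1)$ refer to $n\to\infty$ with $\eps$ and $J$ fixed.

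\smallskip
\emph{Condition (i).} Fix $\gamma>0$. Suppose that at some vertex the branches of order at most $\gamma n$ have total order at least $7\gamma n$. Then the branches at that vertex can be split greedily into four groups, each of total order at least $\gamma n$. In both models, rooted forests of order $j$ are counted by $r_{j+1}$. There are at most $n^3$ choices for the four orders, so as in \eqref{eq:count} this event has probability $O(n^3n^{5/2}n^{-6})=o(1)$. Take $\gamma=\eps/8$ and $\gamma=1/20$. We conclude that, with probability $1-o(1)$, each vertex together with its branches of order less than $k$ has at most $\eps n$ vertices, and $n_2>n/20$.

By \eqref{eq:count} applied to $R_1,R_2,R_3$, the probability that $n_2>n/20$ and $g=n-2m$ is less than $\eps n$ is at most an absolute constant times
\[n^{-1/2}\sum_{0\le g<\eps n}\ \sum_{n_3\ge\max(g,1)}n_3^{-3/2}=O(\sqrt\eps)+o(1).\]
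So, outside an event of probability $O(\sqrt\eps)+o(1)$, condition (i) holds and
\begin{equation}\label{eq:good}
k\le m,\qquad n-2m\ge\eps n,\qquad n_1,n_2,n_3\ge\eps n.
\end{equation}
From now on implied constants may depend on $\eps$, but not on $J$.

\smallskip
\emph{Condition (ii).} For $k/2\le a<n/2$, let $E_a$ be the event that $T$ has two distinct limbs of order $a$, and let $E_a^*$ be the event that it has two such limbs that are $J$-separated. In either case $T$ is assembled from the two limbs and a rooted tree of order $n-2a$ with a marked vertex. By \eqref{eq:count} and Lemma~\ref{lem:meet},
\[\sum_a\Pr(E_a)=O\Bigl(\sum_an^{-1/2}(n-2a)^{-1/2}\Bigr)=O(1),\qquad\sum_a\Pr(E_a^*)\le O(\eta_J)+o(1).\]
If $E_a$ holds and $E_a^*$ fails, then $T$ has two distinct limbs of order $a-j$ for some $1\le j\le J$. So if (ii) fails and no $E_a^*$ holds, at least $k/(2J)$ of the events $E_a$ hold. By Markov's inequality this has probability $O(J/k)=o(1)$. Thus (ii) fails with probability at most $O(\eta_J)+o(1)$.

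\smallskip
\emph{Condition (iii).} Suppose that \eqref{eq:good} holds and that (iii) fails for $a=n_l$, where $l\in\{1,2\}$. Choose limbs $B$ and $C$ of orders $c\le b\le m$ with $b+c=n-n_l$, and with $c$ minimal. Then $c\ge n-2m\ge\eps n$. These limbs are fringe subtrees of $R_i$ and $R_j$, respectively, for some $i,j\in\{1,2,3\}$, and neither equals $R_3$. If $i=j$ then $C\subseteq B$, because $b+c>n_i$.

Put $W=R_i-B$. Put $W^*=R_j-C$ if $i\ne j$, and $W^*=B-C$ if $i=j$. Let $w,w^*\ge0$ be their orders, and let $h=n_i+n_j+n_l-n$. Then
\[w+w^*=h\quad\text{if }i\ne j,\qquad\qquad 2w+w^*=h\quad\text{if }i=j.\]
The tree $T$ is assembled from three rooted trees of order at least $\eps n$, one of which is $C$, and from $W$ and $W^*$. Each of the last two is empty or is a rooted tree with a marked vertex. By \eqref{eq:count}, given values of $i,j,l,n_1,n_2$ and $w$ occur with probability
\begin{equation}\label{eq:term}
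O\bigl(n^{-2}(w+1)^{-1/2}(w^*+1)^{-1/2}\bigr).
\end{equation}
The sum of \eqref{eq:term} over $w$ is $O(n^{-2})$, so its sum over all the parameters is $O(1)$. We improve this in three ranges.

First consider $h\le\sqrt n$. We cannot have $\{i,j,l\}=\{1,2,3\}$, since then $w=w^*=0$ and one of $B,C$ would be $R_3$. So $h$ is a non-constant affine function of $(n_1,n_2)$, and $0\le h\le\sqrt n$ holds for only $O(n^{3/2})$ pairs $(n_1,n_2)$. These terms contribute $o(1)$.

Next consider $h>\sqrt n$ and $w\le n^{1/4}$. For large $n$ we have $w^*\ge\sqrt n/2$, so these terms contribute $O(n^{1/8}n^{-1/4})=o(1)$.

Finally consider $w>n^{1/4}$. Root $W$ at the vertex adjacent to $B$, and let its marked vertex be the root of $R_i$. Suppose that $y\in Y(W)\cap Y(C)\cap[1,J]$, and let $W_0$ be the fringe subtree of $W$ of order $w-y$. If $W_0$ contains the marked vertex, then $R_i-W_0$ is a proper fringe subtree of $T$, of order $b+y\le m$. As $C$ contains a limb of order $c-y$, this contradicts the minimality of $c$. Hence either $W$ and $C$ are $J$-separated, or the marked vertex is one of at most $J$ vertices determined by $W$ and $C$. By Lemma~\ref{lem:meet}, this multiplies \eqref{eq:term} by at most $\eta_J+J/w+o(1)$. These terms contribute $O(\eta_J)+o(1)$.

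\smallskip
By Theorem~\ref{thm:criterion}, the probability that $T$ is not determined by $X_T$ has upper limit at most $c_0\sqrt\eps+c_\eps\eta_J$, where $c_0$ is absolute and $c_\eps$ depends only on $\eps$. Letting $J\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

Our arguments do not cover trees with several limbs of the same large order and of height at least three, because Proposition~\ref{prop:descend} separates the terms of \eqref{eq:reciprocal} only for short limbs. A limb of height three and order $m$ can already occur next to short ones in diameter $7$.

\begin{question}
Is every tree with $m\le n/3$ determined by its chromatic symmetric function? Is every tree of diameter $7$?
\end{question}

\end{document}
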